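\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\p}{\mathcal{P}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\rsl}{\operatorname{RSL}}
\newcommand{\al}{\operatorname{AL}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lam}{\lambda}
\newcommand{\R}{\mathbb{R}}

\title{Adaptive linkages and the number of\\ distinct eigenvalues of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferrero et al.\ used rigid shortest linkages to bound the eigenvalue multiplicities of the real symmetric matrices described by a graph. Their theorem is strengthened in two ways: uniqueness of the linkage is replaced by a weaker condition, and the linkage is allowed to depend on the eigenvalue. The resulting bound is at least as large on every graph, and it can be larger by a factor proportional to the number of vertices. On complete binary trees it gains a factor asymptotic to $3/2$. Consequently some trees of diameter $d$ require at least $\frac32d-6d^{2/3}$ distinct eigenvalues, which improves the coefficient $9/8$ of Kim and Shader. If the distinct eigenvalues are algebraically independent, a complete binary tree requires a number of them that is exponential in its diameter.

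\smallskip\noindent
{\bf Key words.} Linkage, Rigid, Eigenvalue Multiplicity, Tree, Diameter, Inverse Eigenvalue Problem
\end{abstract}

\section{Introduction}\label{s:intro}

All graphs considered here are finite and simple. A \emph{linkage} in a graph $G$ is a subgraph made up of vertex-disjoint paths, and the number of these paths is its \emph{order}. Paths with one vertex are allowed, as is the empty linkage. For $\alpha,\beta\subseteq V(G)$, we speak of an \emph{$(\alpha,\beta)$-linkage} when the paths can be oriented so that $\alpha$ is the set of initial vertices and $\beta$ is the set of final vertices. The following notions are due to Ferrero, Flagg, Hall, Hogben, Lin, Meyer, Nasserasr and Shader \cite{RL}.

\begin{defn}
An $(\alpha,\beta)$-linkage is \emph{rigid} if $G$ has no other $(\alpha,\beta)$-linkage. It is a \emph{rigid shortest linkage} if every other $(\alpha,\beta)$-linkage has more vertices. The largest number of vertices in a rigid shortest linkage of order $t$ is denoted by $\rsl_G(t)$.
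\end{defn}

In a forest all linkages are rigid, since two distinct $(\alpha,\beta)$-linkages would differ by a nonzero circulation.

Let $\s(G)$ be the set of real symmetric matrices $A=[a_{uv}]$, indexed by $V(G)$, in which an off-diagonal entry $a_{uv}$ is nonzero exactly when $uv$ is an edge. Write $\mult_A(\lam)$ for the multiplicity of $\lam\in\R$ as an eigenvalue of $A$, and $q_i(A)$ for the number of distinct eigenvalues of multiplicity at least $i$. Put
\[
Q_t(A)=\sum_{i=1}^t q_i(A)=\sum_{\lam\in\R}\min\{t,\mult_A(\lam)\}.
\]
Thus $q(A)=Q_1(A)$ is the number of distinct eigenvalues, and $q(G)$ denotes its minimum over $\s(G)$. Since $q_i(A)$ is nonincreasing in $i$, the average $Q_t(A)/t$ is nonincreasing in $t$. The strongest multiplicity bound of \cite{RL} reads as follows.

\begin{thm}[{\cite[Theorem 5.4]{RL}}]\label{thm:old}
If $A\in\s(G)$, then $Q_t(A)\ge\rsl_G(t)$. Hence $q(G)\ge\lceil\rsl_G(t)/t\rceil$.
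\end{thm}

The case $t=1$ is the unique shortest path bound of \cite{AACFMN}, and the case of trees is due to Kim and Shader \cite{KS}. Kenter and Lin \cite{KL} later obtained bounds of a different kind, on sums of entries of the ordered multiplicity list.

For a tree $T$ of diameter $d$, measured in edges, Theorem \ref{thm:old} gives the inequality $q(T)\ge d+1$ of Leal-Duarte and Johnson \cite{LDJ}. Equality holds when the vertices of degree at least three lie on one path \cite{JW}, but Barioli and Fallat \cite{BF} showed that it can fail. This leads to the function
\[
C(d)=\max\{q(T): T\text{ is a tree of diameter }d\},
\]
which is finite \cite{JS}; see \cite{AHS} for a recent account and for small values. To our knowledge, the best asymptotic lower bound has been that of Kim and Shader \cite{KS}, who found an infinite family of trees with $q(T)\ge\frac98d+\frac12$.

In Section \ref{s:pers} we replace rigid shortest linkages by the larger class of persistent linkages. This already separates Theorem \ref{thm:old} from the truth as far as is possible, up to a constant: there are graphs on $n$ vertices with $\rsl_G(t)\le10t$ for all $t$ and $q(G)>n/2$ (Proposition \ref{prop:chain}). On trees this step gains nothing. In Section \ref{s:adapt} we let the linkage vary with the eigenvalue and obtain our main result, the bound $Q_t(A)\ge\al_G(t)\ge\rsl_G(t)$ for all graphs (Theorem \ref{thm:main}). In Section \ref{s:app} we apply it to complete binary trees. There it improves Theorem \ref{thm:old} by a factor asymptotic to $3/2$ whenever $t$ is small compared with the number of vertices (Theorem \ref{thm:binary}), and it gives
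\[
C(d)\ge\tfrac32d-6d^{2/3}.
\]
We do not determine the order of growth of $C(d)$, and in particular we do not decide whether it is linear. In Section \ref{s:growth} we prove an exponential lower bound for matrices whose eigenvalues satisfy few algebraic relations (Theorem \ref{thm:trans}), and a factorial upper bound on $C(d)$.

We end this section with two facts about minors. For $A\in\s(G)$ and a vertex set or subgraph $X$, let $A[X]$ be the corresponding principal submatrix and let $\phi_A(X)=\det(xI-A[X])$. For $|\alpha|=|\beta|$, let $p_A(\alpha,\beta)\in\R[x]$ be the determinant of $xI-A$ after the rows in $\alpha$ and the columns in $\beta$ are deleted. An empty determinant equals $1$. For a linkage $\p$, put $w(\p)=\prod_{uv\in E(\p)}a_{uv}\neq0$. The first fact is \cite[Theorem 3.2]{RL}, applied to $xI-A$, with the terms grouped according to their linkage.

\begin{lem}\label{lem:expand}
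For $A\in\s(G)$ and $|\alpha|=|\beta|$,
\[
p_A(\alpha,\beta)=\sum_{\p}\pm\,w(\p)\,\phi_A(G-V(\p)),
\]
where $\p$ runs over the $(\alpha,\beta)$-linkages of $G$. The signs do not depend on $A$, and they are all equal when $|\alpha|=1$.
\end{lem}

We write $\ord_\lam p$ for the multiplicity of $\lam$ as a root of a nonzero polynomial $p$.

\begin{lem}\label{lem:order}
If $|\alpha|=|\beta|=k$ and $p_A(\alpha,\beta)\ne0$, then $\mult_A(\lam)\le k+\ord_\lam p_A(\alpha,\beta)$.
\end{lem}
\begin{proof}
Deleting rows and columns does not increase rank. So the matrix whose determinant is $p_A(\alpha,\beta)$ has nullity at least $\mult_A(\lam)-k$ at $x=\lam$. After constant invertible column operations, at least that many of its columns are divisible by $x-\lam$.
\end{proof}

\section{Persistent linkages and eigenvalue multiplicities}\label{s:pers}

In this section we remove the requirement that the shortest linkage be unique.

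\begin{defn}
An $(\alpha,\beta)$-linkage in $G$ is \emph{persistent} if no $(\alpha,\beta)$-linkage has fewer vertices and the polynomial $p_A(\alpha,\beta)$ is nonzero for every $A\in\s(G)$.
\end{defn}

\begin{obs}\label{obs:pers}
Let $G$ have $n$ vertices. By Lemma \ref{lem:expand}, a persistent $(\alpha,\beta)$-linkage $\p$ satisfies $\deg p_A(\alpha,\beta)\le n-|V(\p)|$. Every rigid shortest linkage $\p$ is persistent, because exactly one term of the expansion has degree $n-|V(\p)|$.
\end{obs}

The argument for the next statement is essentially that of \cite{KS,RL}, where uniqueness serves only to keep a minor from vanishing.

\begin{prop}\label{prop:pers}
If $\p$ is a persistent linkage of order $t$ in $G$, then $Q_t(A)\ge|V(\p)|$ for all $A\in\s(G)$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:order} and Observation \ref{obs:pers},
\[
n-Q_t(A)=\sum_\lam\max\{\mult_A(\lam)-t,0\}\le\deg p_A(\alpha,\beta)\le n-|V(\p)|.\qedhere
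\]
\end{proof}

Shortest paths can tie without being able to cancel, and the effect can be large. Let $N_k$ be the graph with vertices $v_0,\dots,v_k$ and $y_i,z_i,l_i$ for $1\le i\le k$, in which $y_i$ and $z_i$ are both adjacent to $v_{i-1}$ and $v_i$, and $l_i$ is a leaf adjacent to $y_i$. It has $n=4k+1$ vertices.

\begin{prop}\label{prop:chain}
We have $q(N_k)\ge2k+1$, while $\rsl_{N_k}(t)\le10t$ for every $t$.
\end{prop}
\begin{proof}
A path from $v_0$ to $v_k$ has $2k+1$ vertices and chooses one of $y_i,z_i$ for each $i$. By Lemma \ref{lem:expand}, $p_A(\{v_0\},\{v_k\})=\pm f_1\cdots f_k$, where
\[
f_i=a_{v_{i-1}y_i}a_{y_iv_i}\,\phi_A(\{z_i,l_i\})+a_{v_{i-1}z_i}a_{z_iv_i}\,\phi_A(\{y_i,l_i\}).
\]
At $x=a_{l_il_i}$ we have $\phi_A(\{z_i,l_i\})=0$ and $\phi_A(\{y_i,l_i\})=-a_{y_il_i}^2\ne0$. So $f_i\neq0$, these paths are persistent, and Proposition \ref{prop:pers} gives the first claim.

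Now let $\p$ be a rigid shortest linkage of order $t$, and let $X_i=\{y_i,z_i,l_i\}$. Suppose that $X_i$ meets $\p$ but contains no end of a path of $\p$. Then $l_i\notin V(\p)$, and exactly one of $y_i,z_i$ lies in $\p$, between $v_{i-1}$ and $v_i$. Replacing it by the other gives a second linkage with the same ends and the same number of vertices, a contradiction. Hence each vertex of $\p$ is an end, or belongs to $X_i\cup\{v_{i-1},v_i\}$ for some $X_i$ containing an end. There are at most $2t$ ends, and each accounts for at most five vertices.
\end{proof}

\begin{rem}
Maximum multiplicity does not detect this either. The edges of $N_k$ split into $k$ four-cycles and $k$ single edges, which admit matrices of rank $2$ and $1$. Adding these gives a matrix in $\s(N_k)$ of nullity at least $k+1$. So $n$ divided by the maximum multiplicity is less than $4$.
\end{rem}

\section{Adaptive linkages and eigenvalue multiplicities}\label{s:adapt}

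In this section we allow each eigenvalue its own linkage. The idea is that some eigenvalues force their eigenvectors to vanish at certain cut vertices, and the linkage used for such an eigenvalue need not visit those vertices. A related choice of forcing set according to the matrix underlies the enhanced zero forcing number of \cite{param}.

\begin{defn}
A \emph{core} of $G$ is an induced subgraph $H$ such that each component $R$ of $G-V(H)$ is adjacent to exactly one vertex $u$ of $H$. We call $R$ a \emph{branch} at $u$, and we call $u$ a \emph{terminal}. The \emph{depth} of $R$ is the largest number of edges in a path from $u$ to a vertex of $R$ that is the unique shortest path between its ends. For a terminal $u$, let $h_u\ge h_u'$ be the depths of the two deepest branches at $u$, with $h'_u=0$ if there is only one branch.
\end{defn}

The next lemma eliminates the branches. Its mechanism is the one behind the Parter--Wiener theorem \cite{P,W} and the algorithm of Jacobs and Trevisan \cite{JT}.

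\begin{lem}\label{lem:reduce}
Let $H$ be a core of $G$ with terminal set $U$, and let $A\in\s(G)$. There are finite sets $S_u\subseteq P_u\subseteq\R$ for $u\in U$, and a real symmetric matrix $A'$ of order $|V(H)|+\sum_{u\in U}|P_u|$, with the following properties.
\begin{itemize}
\item[\rm(i)] $|P_u|\ge h_u$ and $|P_u|+|S_u|\ge h_u+h_u'$ for all $u\in U$.
\item[\rm(ii)] $\mult_A(\lam)\ge\mult_{A'}(\lam)+|\{u:\lam\in S_u\}|$ for all $\lam\in\R$.
\item[\rm(iii)] Let $\lam\in\R$ and $D=\{u:\lam\in P_u\}$. Then $\mult_{A'}(\lam)=\mult_M(\lam)$ for some $M\in\s(H-D)$ that differs from $A[H-D]$ only in diagonal entries indexed by $U\setminus D$.
\end{itemize}
\end{lem}
\begin{proof}
For a branch $R$ at $u$, let ${\bf w}_R$ be the part of column $u$ of $A$ that is indexed by $R$. Let $Z_R$ be the set of eigenvalues of $A[R]$ whose eigenspace is not orthogonal to ${\bf w}_R$. The vectors $A[R]^i{\bf w}_R$, $i\ge0$, span a space of dimension $|Z_R|$. If $(u,v_1,\dots,v_k)$ is a unique shortest path into $R$, then so are its initial segments. Hence the $v_j$-entry of $A[R]^{i-1}{\bf w}_R$ is zero for $i<j$ and nonzero for $i=j$. It follows that $|Z_R|$ is at least the depth of $R$. Let $P_u$ be the union of the sets $Z_R$ over the branches at $u$, and let $S_u$ consist of the numbers lying in at least two of them. For distinct branches $R,R'$ at $u$ we have $|P_u|+|S_u|\ge|Z_R|+|Z_{R'}|$, and (i) follows.

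Let $C_u$ be the direct sum of the matrices $A[R]$ over the branches at $u$, and let ${\bf w}_u$ be the concatenation of the vectors ${\bf w}_R$. The projection of ${\bf w}_u$ onto the $\mu$-eigenspace of $C_u$ is nonzero exactly when $\mu\in P_u$. Normalize these projections and extend them to an orthonormal eigenbasis of $C_u$. The added vectors are orthogonal to ${\bf w}_u$, and they include a $\mu$-eigenvector for each $\mu\in S_u$. Changing basis in this way at every terminal shows that $A$ is orthogonally similar to the direct sum of a diagonal matrix and a matrix $A'$. Here $A'$ is obtained from $A[H]$ by attaching to each $u\in U$, for each $\mu\in P_u$, a leaf $(u,\mu)$ with diagonal entry $\mu$ and edge entry $c_{u\mu}\neq0$. The diagonal summand contains $\lam$ at least $|\{u:\lam\in S_u\}|$ times, which proves (ii).

For (iii), consider the system $A'{\bf y}=\lam{\bf y}$. The equation at the leaf $(u,\mu)$ is
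\[
c_{u\mu}\,y_u=(\lam-\mu)\,y_{(u,\mu)}.
\]
If $u\in D$, these equations say that $y_u=0$ and that $y_{(u,\mu)}=0$ for $\mu\ne\lam$. The equation at $u$ then determines $y_{(u,\lam)}$ and imposes no other condition. If $u\in U\setminus D$, they determine each $y_{(u,\mu)}$ from $y_u$. Substituting into the equations at the vertices of $H-D$, we see that restriction to $H-D$ is an isomorphism from the $\lam$-eigenspace of $A'$ onto that of $M$. The matrix $M$ is obtained from $A[H-D]$ by adding $\sum_{\mu\in P_u}c_{u\mu}^2/(\lam-\mu)$ to the diagonal entry at each $u\in U\setminus D$.
\end{proof}

\begin{defn}\label{def:adapt}
An \emph{adaptive linkage of order $t$} in $G$ consists of a core $H$ with terminal set $U$, weights $\theta_u\in[0,1]$ for $u\in U$, and, for each $D\subseteq U$, a persistent $(\alpha_D,\beta_D)$-linkage $\p_D$ of $H-D$, such that
\begin{itemize}
\item[(a)] every $(\alpha_D,\beta_D)$-linkage of $H-D$ contains all vertices of $U\setminus D$, and
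\item[(b)] $|\alpha_D|+\sum_{u\in D}\theta_u\le t$.
\end{itemize}
Let $\mathcal K$ be the set of subgraphs that occur as a component of $H-D-V(\p_D)$ for some $D$ with $\p_D$ rigid. The \emph{waste} of the adaptive linkage is
\[
e=\sum_{K\in\mathcal K}|V(K)|+\sum_{D:\ \p_D\text{ not rigid}}|V(H-D)\setminus V(\p_D)|,
\]
and its \emph{value} is
\[
|V(H)|+\sum_{u\in U}(h_u+\theta_uh_u')-e.
\]
The largest value of an adaptive linkage of order $t$ is denoted by $\al_G(t)$.
\end{defn}

When $\p_D$ is rigid, persistence is automatic and (a) only asks that $\p_D$ cover $U\setminus D$. Note that each member of $\mathcal K$ is charged once, however many sets $D$ produce it.

\begin{thm}\label{thm:main}
For every graph $G$, every $A\in\s(G)$ and every positive integer $t\le|V(G)|$,
\[
\sum_{i=1}^tq_i(A)\ge\al_G(t)\ge\rsl_G(t).
\]
In particular, $q(G)\ge\lceil\al_G(t)/t\rceil$. The first inequality holds for all positive integers $t$.
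\end{thm}
\begin{proof}
The core $H=G$ has no terminals. With this core, a persistent linkage $\p$ of order $t$ is an adaptive linkage of value $|V(\p)|$. So the second inequality follows from Observation \ref{obs:pers}.

For the first, fix an adaptive linkage of order $t$ and put $p_D=p_{A[H-D]}(\alpha_D,\beta_D)$. This polynomial is nonzero by persistence. By (a) and Lemma \ref{lem:expand}, it does not involve the diagonal entries indexed by $U\setminus D$. Let
\[
F=\prod_{K\in\mathcal K}\phi_A(K)\ \cdot\prod_{D:\ \p_D\text{ not rigid}}p_D .
\]
Then $F\ne0$, and $\deg F\le e$ by Observation \ref{obs:pers}. If $\p_D$ is rigid, then by Lemma \ref{lem:expand} the polynomial $p_D$ is a constant multiple of the product of $\phi_A(K)$ over the components $K$ of $H-D-V(\p_D)$. Thus every $p_D$ divides $F$.

Take $P_u$, $S_u$ and $A'$ from Lemma \ref{lem:reduce}, and for $\lam\in\R$ define
\[
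r(\lam)=\mult_{A'}(\lam)+\sum_{u:\ \lam\in S_u}\theta_u .
\]
Part (ii) of the lemma and $\theta_u\le1$ give $r(\lam)\le\mult_A(\lam)$. Let $D$ and $M$ be as in part (iii). Then $p_M(\alpha_D,\beta_D)=p_D$, so Lemma \ref{lem:order} gives
\[
\mult_{A'}(\lam)=\mult_M(\lam)\le|\alpha_D|+\ord_\lam F .
\]
Every $u$ with $\lam\in S_u$ lies in $D$, so (b) yields $r(\lam)\le t+\ord_\lam F$. Together the two estimates give
\[
r(\lam)\le\min\{t,\mult_A(\lam)\}+\ord_\lam F .
\]
Summing over $\lam$, we obtain
\[
|V(H)|+\sum_{u\in U}\bigl(|P_u|+\theta_u|S_u|\bigr)\le Q_t(A)+e .
\]
Finally, part (i) of the lemma shows that
\[
|P_u|+\theta_u|S_u|=(1-\theta_u)|P_u|+\theta_u\bigl(|P_u|+|S_u|\bigr)\ge h_u+\theta_uh_u' .
\]
Hence $Q_t(A)$ is at least the value of the adaptive linkage. The bound on $q(G)$ follows from $q(A)\ge Q_t(A)/t$.
\end{proof}

\section{Adaptive linkages in complete binary trees}\label{s:app}

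In this section we use adaptive linkages with all weights equal to $\frac12$. Let $T_h$ be the complete binary tree of height $h$. Its root is at level $0$, its $2^h$ leaves are at level $h$, and its diameter is $2h$.

\begin{thm}\label{thm:binary}
Let $1\le t\le2^h$ and $g=h-\lceil\log_2t\rceil$. Then $\rsl_{T_h}(t)\le t(2g+4)$, whereas every $A\in\s(T_h)$ satisfies
\[
\sum_{i=1}^tq_i(A)\ge t\,\bigl(3g-9g^{2/3}\bigr).
\]
In particular, $q(T_h)\ge3h-9h^{2/3}$.
\end{thm}
\begin{proof}
Put $j=\lceil\log_2t\rceil$. There are $2^j-1<2t$ vertices at levels less than $j$. A path has at most two vertices at each of the remaining $g+1$ levels. This proves the bound on $\rsl_{T_h}(t)$.

The lower bound is trivial for $g\le27$, so assume $g>27$. Let $m$ be the largest odd integer with $m\le2g^{1/3}$. Then $5\le m\le g$. From each of the $2^j$ vertices at level $j$, choose a descending path $(v_1,\dots,v_{m-1})$ starting at that vertex, and call it a \emph{spine}. For $i\le m-2$, let $u_i$ be the child of $v_i$ that is off the spine, and let $u_{m-1},u_m$ be the two children of $v_{m-1}$. Let $H$ be induced by the vertices at levels less than $j$, the spines, and all the vertices $u_i$. Then $H$ is a core whose terminals are the $2^jm$ vertices $u_i$. Each terminal has level at most $j+m-1$, so it has two branches of depth at least $g-m+1$. Give every terminal the weight $\frac12$.

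For a set $D$ of terminals, define $\p_D$ as follows. Each vertex at a level less than $j$ is a one-vertex path. Along each spine, list the terminals outside $D$ in order of index, and join the first to the second, the third to the fourth, and so on. If one is left over, it forms a one-vertex path. These paths use disjoint parts of the spines, so $\p_D$ is a linkage of the forest $H-D$. It is therefore rigid, and it covers every terminal outside $D$.

If $k$ terminals of a spine lie in $D$, that spine contributes
\[
\Bigl\lceil\frac{m-k}2\Bigr\rceil+\frac k2\le\frac{m+1}2
\]
to the left side of condition (b). So we have an adaptive linkage of order $t'=2^j(m+3)/2\ge t$. Every component of $H-D-V(\p_D)$ is a subpath of a spine, and hence
\[
e\le2^j\sum_{i=1}^{m-1}i(m-i)=2^j\,\frac{m^3-m}6 .
\]
By Theorem \ref{thm:main},
\begin{align*}
\frac{Q_t(A)}t\ge\frac{Q_{t'}(A)}{t'}
&\ge\frac2{m+3}\left(\frac32\,m(g-m+1)-\frac{m^3-m}6\right)\\
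&=3g-\frac{9g}{m+3}-\frac{m(m-1)(m+10)}{3(m+3)} .
\end{align*}
Since $m+3>2g^{1/3}$, the first subtracted term is at most $\frac92g^{2/3}$. The second is at most $m^2\le4g^{2/3}$.
\end{proof}

\begin{cor}\label{cor:C}
For every positive integer $d$, we have $C(d)\ge\frac32d-6d^{2/3}$.
\end{cor}
\begin{proof}
We may assume $d>64$, as otherwise the right side is not positive. Let $h=\lfloor d/2\rfloor$. If $d$ is even, take $T=T_h$. If $d$ is odd, obtain $T$ by attaching a new vertex to one leaf of $T_h$. The core used above for $t=1$ contains no leaf of $T_h$, so it is also a core of $T$, and no branch has lost depth. In both cases $T$ has diameter $d$ and
\[
q(T)\ge3h-9h^{2/3}\ge\tfrac32d-\tfrac32-5.7\,d^{2/3}\ge\tfrac32d-6d^{2/3}.\qedhere
\]
\end{proof}

\begin{rem}
Much smaller trees have the same behavior. Take one spine with its $m$ terminals, $m\ge3$ odd, and attach two paths of $\ell$ vertices to each terminal. This tree has diameter $d=2\ell+m$, and the linkages above form an adaptive linkage of order $(m+1)/2$. Therefore
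\[
q(T)\ge\frac{3m}{m+1}\,\ell-\frac{m(m-1)}3 .
\]
For $m=3$ the coefficient of $d$ is $9/8$. The trees of Kim and Shader \cite{KS} also have three terminals with two long legs each, and their result is the closest predecessor of Theorem \ref{thm:binary}. For $m$ near $\ell^{1/3}$ we get $q(T)\ge\frac32d-O(d^{2/3})$ with only $O(d^{4/3})$ vertices.

No other choice of weights or linkages does better when the terminals are leaves of the core. Indeed, a path contains at most two such terminals, so $D=\emptyset$ gives $|U|\le2t$, while $D=U$ gives $\sum_u\theta_u\le t$. Thus $\sum_u(1+\theta_u)\le3t$.
\end{rem}

\section{Growth of the number of distinct eigenvalues for trees}\label{s:growth}

In this section we ask how far beyond a linear function $C(d)$ might grow. A multiplicity list can force algebraic relations among the eigenvalues. Linear relations were found in \cite{BF,KS,RL} and nonlinear ones in \cite{FHL}. We show that for $T_h$ such relations are unavoidable unless there are exponentially many distinct eigenvalues.

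We first recall a standard recursion. Let $T$ be a rooted tree and $A\in\s(T)$. For a vertex $v$, let $T(v)$ be the subtree formed by $v$ and its descendants, and let $g_v$ be the $(v,v)$-entry of $(xI-A[T(v)])^{-1}$. The poles of $g_v$ are real and simple, with positive residues that sum to $1$. They form the set $Z_v$ of eigenvalues of $A[T(v)]$ that have an eigenvector not vanishing at $v$. Taking a Schur complement gives
\begin{equation}\label{eq:rec}
\frac1{g_v}=x-a_{vv}-\sum_{c\text{ a child of }v}a_{vc}^2\,g_c .
\end{equation}
No poles cancel on the right, so the zeros of $g_v$ are simple and form the set $P_v=\bigcup_cZ_c$. Write $\Pi(X)=\prod_{\lam\in X}(x-\lam)$ and $s_v=|Z_v|$. Then
\begin{equation}\label{eq:PZ}
g_v=\frac{\Pi(P_v)}{\Pi(Z_v)},\qquad P_v\cap Z_v=\emptyset,\qquad s_v=|P_v|+1 .
\end{equation}
If $c$ and $c'$ are siblings, then every $\lam\in Z_c\cap Z_{c'}$ is an eigenvalue of $A$. To see this, combine eigenvectors on $T(c)$ and $T(c')$ so that their contributions at the parent cancel, and extend by zero.

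\begin{thm}\label{thm:trans}
Let $A\in\s(T_h)$, let $\Lambda$ be its set of distinct eigenvalues, and suppose that $\mathbb Q(\Lambda)$ has transcendence degree $|\Lambda|-\rho$ over $\mathbb Q$, where $\rho\le h$. Then
\[
q(A)\ge(5/4)^{\lfloor(h-\rho)/3\rfloor}.
\]
\end{thm}
\begin{proof}
Let $\sigma_j$ be the minimum of $s_v$ over the vertices at level $h-j$. By \eqref{eq:PZ}, $s_v>s_c$ whenever $c$ is a child of $v$. So $\sigma_j$ is increasing and $\sigma_j\ge j+1$. Also $q(A)\ge\sigma_h$. It is enough to prove that
\begin{equation}\label{eq:grow}
\sigma_{j+3}-\rho\ge\tfrac54(\sigma_j-\rho)\qquad(0\le j\le h-3),
\end{equation}
because we can then iterate from $\sigma_\rho-\rho\ge1$.

Put $s=\sigma_j$ and $r=\sigma_{j+3}$. Choose a vertex $p$ at level $h-j-3$ with $s_p=r$. Let $v,v'$ be its children, and let $c_1,c_2$ be the children of $v$. Set
\[
W=Z_{c_1}\cap Z_{c_2}\subseteq\Lambda,\qquad D_i=Z_{c_i}\setminus W,\qquad b_i=a_{vc_i}^2,\qquad y=s_{c_1}+s_{c_2}.
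\]
Multiplying \eqref{eq:rec} by $\Pi(P_v)=\Pi(W)\Pi(D_1)\Pi(D_2)$ gives
\[
(x-a_{vv})\,\Pi(P_v)=\Pi(Z_v)+b_1\Pi(P_{c_1})\Pi(D_2)+b_2\Pi(P_{c_2})\Pi(D_1).
\]
The left side is a nonzero polynomial that vanishes on $W$. Hence the elements of $W$ are algebraic over the field generated by $b_1,b_2$ and the sets $Z_v,P_{c_1},P_{c_2},D_1,D_2$. By \eqref{eq:PZ}, these five sets are disjoint from $W$. So all of $\Lambda$ is algebraic over the field generated by $\Lambda\setminus W$, $b_1$, $b_2$, $D_1$, $D_2$, and those elements of $Z_v,P_{c_1},P_{c_2}$ that are not in $\Lambda$. Comparing transcendence degrees,
\begin{equation}\label{eq:count}
|W|\le\rho+2+|D_1|+|D_2|+|Z_v\setminus\Lambda|+|P_{c_1}\setminus\Lambda|+|P_{c_2}\setminus\Lambda| .
\end{equation}

We evaluate the terms. Since $|Z_{c_1}\cup Z_{c_2}|=s_v-1$, we have
\[
|W|=y-s_v+1,\qquad|D_1|+|D_2|=2s_v-2-y .
\]
Since $Z_v\cap Z_{v'}\subseteq\Lambda$, we have
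\[
|Z_v\setminus\Lambda|\le|P_p|-s_{v'}\le r-s .
\]
An element of $P_{c_i}\setminus\Lambda$ lies in $Z_c$ for exactly one of the two children $c$ of $c_i$, and both children have $s_c\ge s$. Therefore
\[
|P_{c_i}\setminus\Lambda|\le2(s_{c_i}-1)-2s .
\]
Substituting into \eqref{eq:count}, the terms in $y$ cancel and leave $5s+5\le\rho+r+3s_v\le\rho+4r$. This implies \eqref{eq:grow}.
\end{proof}

\begin{cor}
Suppose that $m_1,\dots,m_q$ are the multiplicities of $\lam_1<\dots<\lam_q$ for some matrix in $\s(T_h)$, for every $(\lam_1,\dots,\lam_q)$ in a nonempty open subset of $\R^q$. Then $q\ge(5/4)^{\lfloor h/3\rfloor}$.
\end{cor}
\begin{proof}
The open set contains a point with algebraically independent coordinates. Apply Theorem \ref{thm:trans} with $\rho=0$.
\end{proof}

In the other direction, the recursion \eqref{eq:rec} gives an explicit form of the finiteness of $C(d)$ proved in \cite{JS}.

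\begin{prop}\label{prop:upper}
For every $d$, we have $C(d)<2\,(\lceil d/2\rceil+1)!$.
\end{prop}
\begin{proof}
Call $g$ a \emph{$j$-function} if $g=\sum_{i=0}^jr_i/(x-\lam_i)$, where the $\lam_i$ are distinct reals and the $r_i$ are positive with sum $1$. Define $F_j=j+1+\sum_{i=0}^{j-1}(i+1)F_i$ for $j\ge0$. Then $F_0=1$ and $F_j=(j+1)F_{j-1}+1$, so
\[
F_j=(j+1)!\sum_{i=1}^{j+1}\frac1{i!}<2(j+1)! .
\]
We claim that for each $j$-function $g$ there is a set $\Lambda_g$ of at most $F_j$ numbers with the following property: every tree of height $j$ with root $v$ has a matrix with $g_v=g$ and with all eigenvalues in $\Lambda_g$. This suffices, since a tree of diameter $d$ can be rooted to have height $\lceil d/2\rceil$.

The case $j=0$ is clear. For $j\ge1$, the function $g$ has negative derivative and one zero between any two consecutive poles. Hence $1/g=x-a-f$, where $f$ is a positive multiple of a $(j-1)$-function. For $-1\le i<j$, let $f_i$ be $(i+1)/j$ times the sum of the partial fractions of $f$ at its $i+1$ smallest poles. Thus $f_{-1}=0$ and $f_{j-1}=f$. For $-1\le i'<i$, the difference $f_i-f_{i'}$ is a positive multiple of an $i$-function $g_{i,i'}$. Let $\Lambda_g$ consist of the poles of $g$ together with all the sets $\Lambda_{g_{i,i'}}$ given by induction. Then $|\Lambda_g|\le F_j$.

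Suppose the subtrees at the children of $v$ have distinct heights $i_1<\dots<i_k=j-1$, each possibly occurring several times, and put $i_0=-1$. Give each subtree of height $i_l$ a matrix for $g_{i_l,i_{l-1}}$. Choose nonzero entries on the edges from $v$ to these subtrees so that their total contribution to the sum in \eqref{eq:rec} is $f_{i_l}-f_{i_{l-1}}$, and set $a_{vv}=a$. The sum telescopes to $f$, so $g_v=g$. An eigenvalue of the resulting matrix is either a pole of $g$ or has an eigenvector vanishing at $v$. In the second case it is an eigenvalue of one of the subtrees. In both cases it lies in $\Lambda_g$.
\end{proof}

Corollary \ref{cor:C} and Proposition \ref{prop:upper} leave a wide gap. Theorem \ref{thm:trans} suggests that $C(d)$ may grow exponentially, but it does not apply to matrices whose eigenvalues satisfy many algebraic relations. Whether $C(d)/d$ is unbounded remains open.

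\end{document}
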